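\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\title[Resolution of quotients by linear vector fields]{Resolution of quotients by linear vector fields in characteristic $p$}
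\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear vector field $D$ on a vector space of characteristic $p$ defines a purely inseparable quotient. Can its singularities be resolved? We show that they can, for every $D$, in every dimension and for every $p$. For nilpotent $D$, this was known when $D^p=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Varieties are integral and separated over $k$. A \emph{resolution} of a variety $X$ is a projective birational morphism $\tilde X\to X$ with $\tilde X$ smooth. Given a dense open subset $X^\circ\subset X$, we call it a \emph{log resolution of $(X,X^\circ)$} if it is an isomorphism over $X^\circ$ and the preimage of $X\setminus X^\circ$ is the support of a simple normal crossings (snc) divisor.

Quasi-projective varieties of dimension at most $3$ have resolutions (Cossart--Piltant \cite{CP}). In higher dimension the problem is open even for the quotient $V/G$ of a vector space by a finite group scheme acting linearly; see \cite{Yas} for its role in the wild McKay correspondence. If $G$ is linearly reductive, then $V/G$ is resolved by destackification (Bergh \cite{Ber}, Bergh--Rydh \cite{BR}). For the two unipotent group schemes of order $p$, one weighted blow-up leaves only tame quotient singularities. This was shown by Posva--Yasuda \cite{PY} for $\alpha_p$ and by Fan--Li \cite{FL} for $\bZ/p\bZ$.

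We treat a class of group schemes of unbounded order. An endomorphism $A$ of $V$ defines a \emph{linear vector field} $D$, whose value at $v$ is $Av$. Put
\[
V/D=\Spec\,\{f\in k[V]\mid Df=0\}.
\]
This is the quotient of $V$ by the height one group scheme $G$ whose Lie algebra $\fg$ is spanned by $D,D^p,D^{p^2},\dots$. The action of $G$ is free exactly on
\[
V^\circ=\{v\in V\mid \fg\to T_vV\text{ is injective}\}.
\]
This open set is nonempty: it contains every vector whose annihilator in $k[A]$ is zero.

\begin{ques}\label{ques}
Let $D$ be a linear vector field on $V$.
\begin{enumerate}
\item Does $V/D$ have a resolution?
\item Can one be constructed from the Jordan form of $A$?
\end{enumerate}
\end{ques}

Define the \emph{level} of $D$ to be the least $n\ge0$ such that the $p^n$-th power of the nilpotent part of $A$ is zero. In level $0$ the quotient is toric, and level $1$ is covered by the construction of \cite{PY} (see Section~\ref{sec:known}). If $A$ is nilpotent of level $n$, then $G$ is the Frobenius kernel $W_n[F]$ of the group of Witt vectors of length $n$, and all faithful representations of $W_n[F]$ arise in this way.

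We know of no earlier general resolution result in level $n\ge2$. Here $\dim V>p^{n-1}$, so methods that need $p$ to be large relative to the dimension (see \cite{JS}) do not apply. We answer both parts of Question~\ref{ques} affirmatively in all levels.

\begin{thm}\label{thm:main}
Let $D$ be any linear vector field on a finite-dimensional $k$-vector space $V$. Let $X=V/D$, and let $X^\circ\subset X$ be the image of $V^\circ$. Then $(X,X^\circ)$ has a log resolution. If $V\setminus V^\circ$ has codimension at least $2$, then $X^\circ$ is the smooth locus of $X$.
\end{thm}

\begin{cor}\label{cor:proj}
The quotient of a projective space over $k$ by any global vector field has a resolution.
\end{cor}

Let us describe the proof for nilpotent $D$ of level $n$. Put $q=p^{n-1}$. We make a weighted blow-up along the zeros of $D^q$. If $s$ is the equation of the exceptional divisor, then $\eta=s^{-1}D^q$ defines a free $\alpha_p$-action, and the quotient by this action is smooth. On this quotient $D$ induces a vector field with vanishing $q$-th power.

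The main point is that \emph{the induced vector field is again linear} in suitable \'etale coordinates (Claim~\ref{claim:jordan}). To see this we choose a function $u$ with $\eta u=1$ so that the projection to $\eta$-invariants kills exactly one chain of $q$ coordinates. The functions $Du,D^2u,\dots,D^qu=s$ then replace the lost chain. After $n$ such steps only an action of a diagonalizable group remains, and Bergh's theorem applies.

In level $1$ our weights are those of \cite{PY}. Dividing the operator of a group scheme of order $p$ by a power of the exceptional parameter, and repeating the construction for the new action, is a technique used for $p=2$ by Matsumoto \cite[Section 4]{Mat}. We present weighted blow-ups through extended Rees algebras, as in W\l odarczyk \cite{Wlo}. The corresponding problem for the constant group $\bZ/p^n\bZ$ is not solved here (see Remark~\ref{rem:etale}).

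\section{Preliminaries}

\subsection{Quotients by vector fields}\label{subsec:quot}

A \emph{vector field} on a variety $Y$ is a $k$-derivation $D$ of $\cO_Y$. We write $Y/D$ for the variety with the same underlying space and with structure sheaf $\ker D$. The morphisms $Y\to Y/D\to Y^{(p)}$ are finite homeomorphisms. Functions on $Y$ are called \emph{coordinates} if they define an \'etale morphism to an affine space.

\begin{lem}\label{lem:quot}
Let $D$ be a vector field on a smooth variety $Y$.
\begin{enumerate}
\item If $Y'\to Y$ is \'etale, then $D$ lifts uniquely to $Y'$, the morphism $Y'/D\to Y/D$ is \'etale, and $Y'=Y\times_{Y/D}Y'/D$.
\item If $u,y_1,\dots,y_N$ are coordinates on $Y$ and $D=\partial/\partial u$, then $u^p,y_1,\dots,y_N$ are coordinates on $Y/D$, and $Y$ is obtained from $Y/D$ by adjoining a $p$-th root of $u^p$.
\end{enumerate}
\end{lem}

\begin{proof}
If $R\to R'$ is an \'etale map of reduced $k$-algebras, then $R^p\to R'^p$ is \'etale and $R'=R'^p\otimes_{R^p}R$. A derivation of $R$ is $R^p$-linear, so its kernel commutes with this flat base change. This proves (1). For (2), take $R=k[u,y_1,\dots,y_N]$.
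\end{proof}

\begin{lem}\label{lem:indep}
Suppose that $D^{p^n}=0$ and that $D^{p^{n-1}}$ does not vanish at a closed point $y$. Then $D,D^p,\dots,D^{p^{n-1}}$ are linearly independent in $T_yY$.
\end{lem}

\begin{proof}
A vector field vanishes at $y$ if and only if it preserves the maximal ideal of $y$, and this property passes to $p$-th powers. If $\sum_{i\ge j}c_iD^{p^i}$ vanishes at $y$, with $c_i\in k$ and $j\le n-1$, then so does its $p^{n-1-j}$-th power $c_j^{p^{n-1-j}}D^{p^{n-1}}$. Hence $c_j=0$.
\end{proof}

We also use the following standard fact (see \cite{Eke}). Let $Y$ be smooth, let $\pi\colon Y\to Y/D$ be the quotient, and let $\cF\subset T_Y$ be the saturation of the subsheaf generated by the $D^{p^i}$. Then $Y/D$ is smooth at $\pi(y)$ if and only if $\cF$ is a subbundle at $y$. In that case the fiber of $\cF$ at $y$ is the kernel of $d\pi_y$.

\subsection{Quotients by diagonalizable groups}

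Let $T$ be the diagonalizable group scheme with finitely generated character group $M$. It may be non-reduced. An action of $T$ on $\Spec R$ is a grading $R=\bigoplus_{m\in M}R_m$.

\begin{defn}
An action of $T$ on a variety $Y$ is \emph{admissible} if there is an affine $T$-invariant morphism from $Y$ to a quasi-projective variety, denoted $Y/T$, which is Zariski locally on $Y/T$ of the form $\Spec R\to\Spec R_0$, where the degrees of the homogeneous units of $R$ form a subgroup of finite index in $M$.

A vector field is \emph{homogeneous} if it shifts the grading by a fixed element of $M$.
\end{defn}

For example, an action of a finite $T$ on an affine variety is admissible.

\begin{lem}\label{lem:adm}
If $T$ acts admissibly on $Y$ and $D$ is homogeneous, then $T$ acts admissibly on $Y/D$, and $Y/T\to(Y/D)/T$ is a finite homeomorphism.
\end{lem}

\begin{proof}
On a chart, $\ker D$ is a graded subring of $R$ containing the $p$-th powers of all homogeneous units. Its degree zero part lies between $R_0^p$ and $R_0$. The spectra of these degree zero parts glue to a variety that is finite over $(Y/T)^{(p)}$, hence quasi-projective.
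\end{proof}

\begin{thm}[{Bergh \cite[Theorem 1.2]{Ber}}]\label{thm:bergh}
Let $\cY$ be a smooth algebraic stack of finite type over $k$, with finite inertia and diagonalizable stabilizers. Let $\cE$ be an ordered snc divisor on $\cY$. There is a composite $\cY'\to\cY$ of blow-ups and root constructions along smooth centers with the following properties, where $\cE'\subset\cY'$ is the union of the preimages of $\cE$ and of all the centers.
\begin{enumerate}
\item The coarse space of $\cY'$ is smooth, and the image of $\cE'$ in it is an snc divisor.
\item Outside $\cE'$, the stack $\cY'$ is a gerbe over its coarse space.
\end{enumerate}
The construction is functorial for smooth stabilizer-preserving morphisms.
\end{thm}

\begin{prop}\label{prop:destack}
Let $T$ act admissibly on a smooth variety $Y$. Let $h_1,\dots,h_l$ be homogeneous functions on $Y$ whose differentials are linearly independent at every point. Let $Y^\circ$ be the open set where $h_1\cdots h_l\ne0$ and the stabilizer group scheme is trivial. If $Y^\circ\neq\emptyset$, then $(Y/T,Y^\circ/T)$ has a log resolution.
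\end{prop}

\begin{proof}
On a chart, choose homogeneous units $t_1,\dots,t_c$ whose degrees freely generate a subgroup $M'\subset M$ of finite index. Then $[\Spec R/T]$ is the quotient stack of $\Spec R/(t_1-1,\dots,t_c-1)$ by the finite diagonalizable group with characters $M/M'$. Hence the smooth stack $\cY=[Y/T]$ has finite inertia and diagonalizable stabilizers, and its coarse space is $Y/T$.

Apply Theorem~\ref{thm:bergh} with $\cE=(h_1\cdots h_l=0)$, and let $\tilde X$ be the coarse space of $\cY'$. A root construction does not change the coarse space. If $\gamma$ is the coarse space map of one of our stacks, then the blow-up of an ideal $J$ has coarse space $\Proj\bigoplus_m\gamma_*J^m$. So $\tilde X\to Y/T$ is projective.

The open substack $[Y^\circ/T]$ is the smooth variety $Y^\circ/T$. By functoriality for its inclusion in $\cY$ and for its map to $\Spec k$, no center meets its preimage. Thus $\tilde X\to Y/T$ is an isomorphism over $Y^\circ/T$, and $\cE'$ lies over the complement.

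Conversely, $\cY'\setminus\cE'$ is an open substack of $\cY\setminus\cE$. It is a gerbe with trivial generic stabilizer, so all its stabilizers are trivial, and it is contained in $[Y^\circ/T]$. Therefore $\cE'$ is the whole preimage of the complement of $Y^\circ/T$.
\end{proof}

\section{The cases of level at most one}\label{sec:known}

We first separate the semisimple part of $D$, which settles level $0$. We then recall the construction in level $1$. The latter is for orientation, and is reproved in Section~\ref{sec:proof}.

\subsection{The semisimple part}

Let $D=D_{\mathrm s}+D_{\mathrm n}$ correspond to the Jordan decomposition of $A$, and let $n$ be the level of $D$. Let $M\subset k$ be the finite additive group generated by the eigenvalues of $A$. The eigenspaces of $D_{\mathrm s}$ form a grading $k[V]=\bigoplus_{m\in M}R_m$, that is, an action of the diagonalizable group $T$ with characters $M$. The field $D_{\mathrm n}$ is homogeneous of degree $0$. Let $U\subset V$ be the locus where $D_{\mathrm n}^{p^{n-1}}$ does not vanish, with $U=V$ if $n=0$.

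\begin{lem}\label{lem:ss}
We have $V/D=(V/D_{\mathrm n})/T$. Moreover, $V^\circ$ consists of the points of $U$ whose image in $U/D_{\mathrm n}$ has trivial stabilizer in $T$.
\end{lem}

\begin{proof}
On $R_m$ we have $D=m+D_{\mathrm n}$, which is invertible if $m\ne0$. This gives the first assertion.

By the Moore determinant, $\Lie T=\Hom(M,k)$ is spanned by the maps $m\mapsto m^{p^i}$ with $i\ge n$. These act on $V$ as $D_{\mathrm s}^{p^i}=D^{p^i}$. Hence $\fg=\Lie T\oplus\fn$, where $\fn$ is spanned by the $D_{\mathrm n}^{p^i}$. In particular $V^\circ\subset U$.

Let $v\in U$. By Lemma~\ref{lem:indep} and the fact recalled after it, $\fn$ maps isomorphically onto the kernel of the differential of $U\to U/D_{\mathrm n}$ at $v$. As $T$ has height at most one, the stabilizer of the image of $v$ is trivial if and only if $\Lie T\to T_vV/\fn$ is injective. This means that $v\in V^\circ$.
\end{proof}

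In level $0$, Lemma~\ref{lem:ss} says that $V/D$ is the toric variety $V/T$.

\subsection{Level one}

Suppose that $D\ne0$ and $D^p=0$. Choose linear coordinates $x_{i,e}$, for $0\le e<d_i\le p$, with $Dx_{i,e}=x_{i,e+1}$ and $x_{i,d_i}=0$. Following \cite{PY}, give $x_{i,e}$ the weight $e$ and substitute $x_{i,e}=s^ex'_{i,e}$. Then
\[
s^{-1}D=\sum_{i,e}x'_{i,e+1}\frac{\partial}{\partial x'_{i,e}}.
\]
This field vanishes exactly where all the $x'_{i,e}$ of positive weight vanish, which is the locus removed in forming the weighted blow-up. So the quotient of the complement by $s^{-1}D$ is smooth, and it remains to divide by the group $\Gm$ that scales $s$.

In higher level, a blow-up of this kind for $D^{p^{n-1}}$ still leaves a wild quotient singularity (Example~\ref{ex:four}).

\section{Proof of the main theorem}\label{sec:proof}

Section~\ref{subsec:systems} introduces a class of vector fields suited to induction on the level. One step of the induction is described in Section~\ref{subsec:step} and verified in Section~\ref{subsec:comp}. The proof is completed in Section~\ref{subsec:end}.

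\subsection{Jordan systems}\label{subsec:systems}

The functions $h_i$ in the next definition will be the equations of the exceptional divisors.

\begin{defn}\label{def:jordan}
A \emph{Jordan system of level $n\ge0$} is a tuple $(Y,D;h_1,\dots,h_l)$ consisting of a smooth variety $Y$, a vector field $D$ and global functions $h_i$, subject to the following conditions. We have $D^{p^n}=0$, and $D^{p^{n-1}}\ne0$ if $n\ge1$. Every closed point has an \'etale neighborhood with functions $f_1,\dots,f_r$, where $r\ge l$, and integers $1\le d_i\le p^n$ such that:
\begin{itemize}
\item[(J1)] $D^{d_i}f_i=0$ for all $i$;
\item[(J2)] the functions $x_{i,e}=D^ef_i$, for $0\le e<d_i$, are coordinates;
\item[(J3)] $d_i=p^n$ and $h_i=D^{p^n-1}f_i$ for $i\le l$.
\end{itemize}
We call $(f_i,d_i)_i$ a \emph{frame}, and the list $(d_i)_i$ its \emph{type}.
\end{defn}

A nilpotent linear vector field is a Jordan system with $l=0$, a frame being given by a Jordan basis of $V^*$. We prove the following more general form of Theorem~\ref{thm:main}.

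\begin{thm}\label{thm:general}
Let $(Y,D)$ be a Jordan system of level $n$ with $l=0$. Let a diagonalizable group $T$ act admissibly on $Y$, with $D$ homogeneous. Let $U\subset Y$ be the locus where $D^{p^{n-1}}$ does not vanish, with $U=Y$ if $n=0$. Put $X=(Y/D)/T$, and let $X^\circ\subset X$ be the image of the locus in $U/D$ where $T$ has trivial stabilizers. If $X^\circ\neq\emptyset$, then $(X,X^\circ)$ has a log resolution.
\end{thm}

\subsection{The inductive step}\label{subsec:step}

Let $(Y,D;h_1,\dots,h_l)$ be a Jordan system of level $n\ge1$. Let $T$ act admissibly on $Y$, with $D$ and the $h_i$ homogeneous. Put
\[
q=p^{n-1},\qquad \theta=D^q,
\]
and let $U\subset Y$ be the locus where $\theta$ does not vanish. Note that $\theta^p=0$.

For $m>0$, let $I_m\subset\cO_Y$ be the ideal generated by the products
\[
\theta^{a_1}(g_1)\cdots\theta^{a_c}(g_c),\qquad g_j\in\cO_Y,\quad a_1+\dots+a_c\ge m.
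\]
Put $I_m=\cO_Y$ for $m\le0$. This is the smallest multiplicative descending filtration by ideals with $I_0=\cO_Y$ and $\theta(I_m)\subset I_{m+1}$. It is preserved by $D$, and each $I_m$ is homogeneous. Consider the extended Rees algebra
\[
\cR=\bigoplus_{m\in\bZ}I_ms^{-m}\subset\cO_Y[s,s^{-1}].
\]
Extend $D$ by $Ds=0$. Both $D$ and $\eta=s^{-1}\theta$ are derivations of $\cR$, and
\begin{equation}\label{eq:rel}
D\eta=\eta D,\qquad \eta^p=0,\qquad D^q=s\eta.
\end{equation}
Let $B\subset\Spec_Y\cR$ be the open set where $\eta$ does not vanish, and define
\[
Y'=B/\eta,\qquad h_i'=s^{-(p-1)}h_i,\qquad T'=T\times\Gm.
\]
Here $T$ fixes $s$, and $\Gm$ scales $s$ and fixes $\cO_Y$. By \eqref{eq:rel}, $D$ induces a vector field on $Y'$ with $D^q=0$.

\begin{claim}\label{claim:B}
\begin{enumerate}
\item $B$ is a smooth variety. The preimage of $U$ in $B$ is $(s\ne0)$, and it equals $U\times\Gm$.
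\item $T'$ acts admissibly on $B$, and $B/T'\to Y/T$ is projective.
\end{enumerate}
\end{claim}

\begin{claim}\label{claim:jordan}
$(Y',D;h_1',\dots,h_l',s)$ is a Jordan system of level $n-1$. If $n\ge2$, then $D^{q/p}$ vanishes nowhere on $(s\ne0)\subset Y'$.
\end{claim}

\subsection{Computation in coordinates}\label{subsec:comp}

\subsubsection{The weighted blow-up}\label{subsubsec:B}

We prove Claim~\ref{claim:B}. First, the filtration $I_\bullet$ commutes with \'etale base change $Y_1\to Y$. Indeed, $\theta(\cO_{Y_1})\subset I_1\cO_{Y_1}$ because $\Omega_{Y_1}$ is the pullback of $\Omega_Y$. So $\theta$ raises the filtration $I_\bullet\cO_{Y_1}$ by one, and minimality gives the assertion.

We may therefore compute in a frame. Put $x_{i,e}=0$ for $e\ge d_i$. Give $x_{i,e}$ the weight $\lfloor e/q\rfloor$, and let $J_m$ be the ideal generated by the monomials of weight at least $m$. Since
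\[
\theta=\sum_{i,e}x_{i,e+q}\frac{\partial}{\partial x_{i,e}},
\]
we have $\theta(J_m)\subset J_{m+1}$, and so $I_m\subset J_m$. Conversely, $x_{i,aq+e}=\theta^a(x_{i,e})\in I_a$. Thus $I_m=J_m$.

By flatness, $\cR$ is the pullback of the corresponding algebra on affine space, which is the polynomial ring in
\[
s\quad\text{and}\quad x'_{i,e}=s^{-\lfloor e/q\rfloor}x_{i,e}\qquad(0\le e<d_i).
\]
So these functions are coordinates on $\Spec\cR$, which is therefore smooth. It is integral because $\cR\subset\cO_Y[s,s^{-1}]$. With $x'_{i,e}=0$ for $e\ge d_i$, we have
\begin{equation}\label{eq:coord}
\eta=\sum_{i,e}x'_{i,e+q}\frac{\partial}{\partial x'_{i,e}},
\qquad
x'_{i,aq+e}=D^e\eta^af_i\quad(a\ge0,\ 0\le e<q).
\end{equation}
The zero locus of $\eta$ is thus cut out by the $x'_{i,e}$ with $e\ge q$, or equivalently by all $I_ms^{-m}$ with $m>0$.

Over $U$ all $I_m$ are the unit ideal, so the preimage of $U$ in $B$ is $U\times\Gm$. Conversely, at a point of $B$ with $s\ne0$ the field $\theta=s\eta$ on $Y\times\Gm$ does not vanish, so the point lies over $U$. This proves (1).

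For (2), work over a chart $\Spec R\to\Spec R_0$ of $Y\to Y/T$. Then $B$ is covered by the affine open sets $(fs^{-m}\ne0)$, with $m>0$ and $f\in I_m$ homogeneous. Replacing $fs^{-m}$ by a power and multiplying by a homogeneous unit of $R$, we may assume that $f$ has degree $0$ for $T$. On such an open set, $fs^{-m}$ and the homogeneous units of $R$ have degrees generating a subgroup of finite index in $M\oplus\bZ$. The ring of $T'$-invariants is that of the standard chart attached to $f$ in
\[
\Proj\bigoplus_{m\ge0}(I_m)_0 .
\]
The algebra $\bigoplus_{m\geq 0} I_m$ is finitely generated, and hence so is its algebra of $T$-invariants. These charts therefore glue to a variety $B/T'$ that is projective over $Y/T$. \qed

\subsubsection{A frame on the quotient}\label{subsubsec:frame}

We prove Claim~\ref{claim:jordan}. Let $N=\dim Y$ and let $b\in B$ be a closed point. By Lemma~\ref{lem:quot}(1), we may pass freely to \'etale neighborhoods of $b$. The relations \eqref{eq:rel} persist there, since they are identities between derivations.

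Take a frame $(f_i,d_i)$ at the image of $b$. For $a\ge0$ with $aq<d_i$, put
\[
g_{i,a}=\eta^af_i,\qquad d_{i,a}=\min\{q,\,d_i-aq\}.
\]
We call the pair $(i,a)$ a \emph{block}, of length $d_{i,a}$. By \eqref{eq:coord}, the function $s$ and the $N$ functions $D^eg_{i,a}$, for $0\le e<d_{i,a}$, are coordinates at $b$.

\smallskip
\emph{Step 1: choice of a block.}
As $\eta$ does not vanish at $b$, there is an index $j$ such that $x'_{j,e}(b)\ne0$ for some $e\ge q$. Take the largest such $e$, and write it as $(a_0+1)q+e_0$ with $a_0\ge0$ and $0\le e_0<q$.

If $(\eta^{a_0+1}f_j)(b)=0$, then $e_0>0$, and we replace $f_j$ by $f_j+D^{e_0}f_j$. This is a unitriangular change of the coordinates $x_{j,e}$ that leaves $D^{d_j-1}f_j$ unchanged, so we still have a frame.

In either case, \eqref{eq:coord} and the maximality of $e$ show that $g=g_{j,a_0}$ now satisfies
\begin{equation}\label{eq:pivot}
(\eta g)(b)\ne0,\qquad(\eta^cg)(b)=0\quad(c\ge2).
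\end{equation}
The block $(j,a_0)$ is followed by the block $(j,a_0+1)$, so it has length $q$.

\smallskip
\emph{Step 2: choice of a slice.}
Consider the polynomial
\[
P(t)=\sum_{c=0}^{p-1}\frac{(-t)^c}{c!}\,\eta^cg .
\]
By \eqref{eq:pivot}, its value at $b$ has degree exactly one in $t$. Hence on an \'etale neighborhood of $b$ there is a function $u$ such that $P(u)=0$ and $P'(u)$ is invertible. Because $\eta^p=0$, applying $\eta$ to the coefficients of $P$ gives $-P'$. Therefore
\[
0=\eta(P(u))=P'(u)\,(\eta u-1),
\]
and so $\eta u=1$.

For any function $v$, put
\[
v^\flat=\sum_{c=0}^{p-1}\frac{(-u)^c}{c!}\,\eta^cv .
\]
This is the usual projector of Cartier descent (cf.\ \cite[proof of Theorem 5.1]{Kat}). It satisfies $\eta(v^\flat)=0$, and $v^\flat=v$ if $\eta v=0$. By our choice of $u$,
\begin{equation}\label{eq:killed}
g^\flat=0.
\end{equation}
Put $\varphi=Du$. From \eqref{eq:rel} we get
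\begin{equation}\label{eq:phi}
\eta\varphi=D\eta u=0,\qquad D^{q-1}\varphi=D^qu=s\,\eta u=s.
\end{equation}

\smallskip
\emph{Step 3: new coordinates.}
Consider the functions
\begin{equation}\label{eq:new}
D^e\varphi\quad(0\le e<q),\qquad\quad
D^e(g_{i,a}^\flat)\quad\bigl((i,a)\ne(j,a_0),\ 0\le e<d_{i,a}\bigr).
\end{equation}
There are $q+(N-q)=N$ of them, and all are killed by $\eta$. We show that, together with $u$, they are coordinates at $b$.

Let $W$ be the span of their differentials and of $du$ in the cotangent space at $b$. By \eqref{eq:phi}, $W$ contains $d(D^eu)$ for $0\le e\le q$, and in particular $ds$. By \eqref{eq:killed}, it contains $d(D^e(g_{i,a}^\flat))$ for \emph{every} block $(i,a)$ and every $e<d_{i,a}$.

For such $(i,a)$ and $e$, the Leibniz rule shows that
\[
D^e(g_{i,a}^\flat)-D^eg_{i,a}
\]
is a polynomial in $u,Du,\dots,D^eu$ and in the functions $D^{e'}\eta^{a'}f_i$ with $a'>a$ and $e'\le e$. By \eqref{eq:coord}, each of the latter is either zero or a coordinate belonging to the block $(i,a')$. Descending induction on $a$ now gives $d(D^eg_{i,a})\in W$ for all blocks and all $e<d_{i,a}$.

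So $W$ is the whole cotangent space. This space has dimension $N+1$, and our $N+1$ functions are coordinates near $b$.

\smallskip
\emph{Step 4: conclusion.}
In the new coordinates $\eta=\partial/\partial u$. By Lemma~\ref{lem:quot}, $Y'$ is smooth at the image of $b$, and $u^p$ and the functions \eqref{eq:new} are coordinates on an \'etale neighborhood of this point. We check that the pairs
\begin{equation}\label{eq:frame}
(g_{i,a}^\flat,\,d_{i,a})\quad\text{for }(i,a)\ne(j,a_0),\qquad(\varphi,\,q),\qquad(u^p,\,1)
\end{equation}
form a frame, when suitably ordered. All lengths are at most $q$, and (J2) has just been proved.

For (J1), the pairs of length $q$ need no check, because $D^q=0$ on $Y'$. If $d_{i,a}<q$, then $aq+d_{i,a}=d_i$, so $\eta g_{i,a}=0$ and $g_{i,a}^\flat=g_{i,a}$. In that case
\[
D^{d_{i,a}}(g_{i,a}^\flat)=s^{-a}D^{d_i}f_i=0.
\]
Finally, $D(u^p)=0$.

For (J3), let $i\le l$. The block $(i,p-1)$ has length $q$ and no block follows it, so it is not $(j,a_0)$. Since $\eta g_{i,p-1}=0$, we have
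\[
D^{q-1}(g_{i,p-1}^\flat)=D^{q-1}\eta^{p-1}f_i=s^{-(p-1)}h_i=h_i'.
\]
In particular $h_i'$ is a regular function on $Y'$. Moreover $D^{q-1}\varphi=s$ by \eqref{eq:phi}. This proves (J3).

Suppose now that $n\ge2$ and $s(b)\ne0$. Then $b\in U\times\Gm$, and by Lemma~\ref{lem:indep} the value of $D^{q/p}$ at $b$ is not a multiple of $\eta=\partial/\partial u$. So $D^{q/p}$ sends one of the functions \eqref{eq:new} to a function that is nonzero at $b$. This proves the last assertion of the claim, and shows that the level is exactly $n-1$. \qed

\subsection{Completion of the proof}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Start from $Y_0=Y$ and $T_0=T$, and apply the construction of Section~\ref{subsec:step} $n$ times. We obtain
\[
Y_0\leftarrow B_0\rightarrow Y_1\leftarrow B_1\rightarrow\dots\leftarrow B_{n-1}\rightarrow Y_n .
\]
By Claims~\ref{claim:B} and~\ref{claim:jordan} and Lemma~\ref{lem:adm}, each $Y_j$ carries a Jordan system $(Y_j,D;h_1,\dots,h_j)$ of level $n-j$ and an admissible action of $T_j=T\times\Gm^j$, for which $D$ and the $h_i$ are homogeneous.

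Local functions on $X$ are invariant under each $T_j$ and are killed by $D$, hence also by each of the fields $\eta$. So the varieties $Y_j/T_j$ and $B_j/T_{j+1}$ map compatibly to $X$. The morphism $Y_0/T_0\to X$ is finite. Each $B_j/T_{j+1}\to Y_j/T_j$ is projective, and each $B_j/T_{j+1}\to Y_{j+1}/T_{j+1}$ is finite and surjective. By induction $Y_n/T_n\to X$ is proper. Its source is quasi-projective, so it is projective.

Claim~\ref{claim:B}(1) and the last assertion of Claim~\ref{claim:jordan} show inductively that, for $j\ge1$, the preimage of $U$ in $Y_j$ is
\[
(h_1\cdots h_j\ne0)=(U/D^{p^{n-j}})\times\Gm^j,
\]
with the product action of $T_j$. Take $j=n$. In the notation of Proposition~\ref{prop:destack}, we find that $Y_n^\circ/T_n$ is the preimage of $X^\circ$ and maps isomorphically onto it.

In level $0$, condition (J3) says that $h_1,\dots,h_n$ are part of a system of coordinates near every point of $Y_n$. So Proposition~\ref{prop:destack} gives a log resolution of $(Y_n/T_n,Y_n^\circ/T_n)$. Its composite with $Y_n/T_n\to X$ is a log resolution of $(X,X^\circ)$.
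\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemma~\ref{lem:ss} and Theorem~\ref{thm:general}, applied to $(V,D_{\mathrm n})$. In particular $X^\circ$ is smooth.

Over the smooth locus of $X$, the sheaf $\cF$ of Section~\ref{subsec:quot} is a subbundle of rank $\dim\fg$. There $V\setminus V^\circ$ is the zero set of the determinant of $\fg\otimes\cO_V\to\cF$, so it is either empty or a divisor. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
By the Euler sequence, a global vector field on $\bP(V)$ is induced by a linear vector field $D$ on $V$. Let $M\subset k\oplus\bZ$ be generated by the pairs $(\lambda,1)$, where $\lambda$ runs over the eigenvalues of $A$. Grade $k[V]$ by $M$, using the eigenvalue of $D_{\mathrm s}$ and the usual degree. Let $T\subset\mathrm{GL}(V)$ be the corresponding diagonalizable group.

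The action of $T$ on $Y=V\setminus\{0\}$ is admissible, with charts $(x\ne0)$ for the eigenvectors $x\in V^*$ of $D_{\mathrm s}$. As in Lemma~\ref{lem:ss}, we have $(Y/D_{\mathrm n})/T=\bP(V)/D$.

Let $v$ be a vector with zero annihilator in $k[A]$. Then $v\in U$. Since $\Lie T\oplus\fn\subset k[A]$, the stabilizer of the image of $v$ in $U/D_{\mathrm n}$ has zero Lie algebra. It has no nontrivial $k$-point either, because $T(k)$ consists of scalars. So this stabilizer is trivial, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Examples}

By \eqref{eq:frame}, one step changes the type of a frame as follows. Each part is cut into pieces of size $q$ and a possible remainder, and one part of size $1$ is added. Thus the weights of all $n$ blow-ups are determined by the Jordan form of $A$.

\begin{example}
Let $p=3$ and let $A$ be a nilpotent Jordan block of size $11$. The level is $3$, and $V\to V/D$ has degree $27$. The successive types are
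\[
(11),\qquad(9,2,1),\qquad(3,3,3,2,1,1),\qquad(1^{14}).
\]
The positive weights of the three blow-ups are $(1,1)$, then $(1,1,1,2,2,2)$, and then $(1,1,1,1,2,2,2)$.
\end{example}

\begin{example}\label{ex:four}
Let $p=2$ and $D=x_1\partial_{x_0}+x_2\partial_{x_1}+x_3\partial_{x_2}$ on $\mathbb{A}^4$, so that $q=2$. The first step substitutes $x_2=sy_2$ and $x_3=sy_3$, and gives
\[
\eta=y_2\partial_{x_0}+y_3\partial_{x_1},\qquad
D=x_1\partial_{x_0}+sy_2\partial_{x_1}+y_3\partial_{y_2}.
\]
On the chart $y_2\ne0$ we may take $g=x_0$. Then
\[
u=\frac{x_0}{y_2},\qquad\varphi=\frac{x_1}{y_2}+\frac{x_0y_3}{y_2^2}.
\]
The corresponding chart of $Y_1$ is $\Spec k[y_2^{\pm1},y_3,\varphi,s,w]$ with $w=u^2$, and on it
\[
D=y_3\partial_{y_2}+s\partial_\varphi .
\]
This is linear of type $(2,2,1)$. Putting $a=y_2^2$, $c=\varphi^2$ and $z=sy_2+y_3\varphi$, we find that the quotient of this chart by $D$ is
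\[
\Spec k[a^{\pm1},c,y_3,s,w,z]/(z^2+s^2a+y_3^2c).
\]
It is singular along $s=y_3=z=0$, so a second step is needed. That step blows up the ideal $(s,y_3)$ of $Y_1$ with weights $(1,1)$.
\end{example}

\begin{rem}\label{rem:etale}
Let $\sigma$ be a linear automorphism of order $p^n$, and try to use $\sigma-1$ in place of $D$. The function $u$ should then satisfy $\sigma^qu=u+s$, and $u^p$ is replaced by $u^p-s^{p-1}u$. With $\varphi=(\sigma-1)u$, we get
\[
(\sigma-1)(u^p-s^{p-1}u)=\varphi^p-s^{p-1}\varphi,
\]
which is nonzero for $n\ge2$. Thus the identity $D(u^p)=0$ of Step~4 has no counterpart, and our induction does not extend to $\bZ/p^n\bZ$.
\end{rem}

\end{document}
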